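\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\begin{document}
\title{Universal quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the 290-theorem for inhomogeneous quadratic polynomials, with arbitrary cross terms and in any number of variables. An integer-valued quadratic polynomial with $f(0)=0$ and $0\le f(-x)\le (m-3)f(x)$, such as a sum of $m$-gonal numbers, is universal as soon as it represents the positive integers up to $C_\varepsilon m^{1+\varepsilon}$. The exponent is optimal, and the $\varepsilon$ cannot be removed.
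\end{abstract}
\maketitle

\section{Introduction And Statement Of Results}

By the Conway--Schneeberger Fifteen theorem \cite{Bhargava} and the 290-theorem of Bhargava and Hanke \cite{BH}, the universality of a positive definite quadratic form is decided by a fixed list of small integers, whatever the number of variables. In this paper we consider the same question for polynomials $f$ of degree two with $f(\Z^n)\subseteq\N_0$. Such a polynomial is \emph{universal} if $f(\Z^n)=\N_0$. Otherwise, the least element of $\N_0$ which it misses is its \emph{truant}. Bosma and Kane \cite{BK} showed that the truants are unbounded in this generality, so the problem is to find how they depend on $f$.

Quantitative upper bounds have so far concerned sums
\begin{equation}\label{eqn:mixed}
f(x)=\sum_{j=1}^n a_jP_{m_j}(x_j),\qquad P_m(x):=\frac{(m-2)x^2-(m-4)x}{2},\qquad a_j\in\N,
\end{equation}
of generalized polygonal numbers. Let $\gamma_m$ be the largest truant of such a sum with all $m_j=m$. It is known that $\gamma_3=\gamma_6=8$ \cite{BK}, $\gamma_4=15$, $\gamma_5=109$ \cite{Ju} and $\gamma_8=60$ \cite{JuOh}. An example of Guy \cite{Guy} gives $\gamma_m\ge m-4$. Kane and Liu \cite{KL} proved that $\gamma_m\ll_\varepsilon m^{7+\varepsilon}$, and Kim and Park \cite{KP} improved this to $\gamma_m\ll m$. For mixed sums, Kane and Yang \cite{KY} obtained the bound $O_\varepsilon(\mathfrak M^{43+\varepsilon})$, where $\mathfrak M$ is the least common multiple of the $m_j-2$. All of these arguments use the diagonal shape of \eqref{eqn:mixed}.

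We keep only one feature of polygonal numbers. For an integer $m\geq 4$, we say that a quadratic polynomial $f:\Z^n\to\N_0$ has \emph{order at most $m$} if
\begin{equation}\label{eqn:order}
f(0)=0\qquad\text{and}\qquad f(-x)\le (m-3)f(x)\quad\text{for all }x\in\Z^n.
\end{equation}
This bounds neither the number of variables, nor the coefficients, nor the conductor of the associated shifted lattice. The sums \eqref{eqn:mixed} with $4\le m_j\le m$ satisfy \eqref{eqn:order}, because $P_{m_j}(x)+P_{m_j}(-x)=(m_j-2)x^2$ and $x^2\le P_{m_j}(x)$. Every quadratic polynomial $f:\Z^n\to\N_0$ with a unique zero has finite order once that zero is moved to the origin.

Let $\Gamma_m$ be the supremum of the truants of the non-universal polynomials of order at most $m$. The polynomials of order at most $4$ are the nonnegative integer-valued quadratic forms, so the 290-theorem says that $\Gamma_4=290$. Our main result is that $\Gamma_m$ is always finite and that $\Gamma_m=m^{1+o(1)}$.

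\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $m\ge4$,
\[
\Gamma_m\le C_\varepsilon m^{1+\varepsilon}.
\]
\item There is an absolute constant $c>0$ such that, for all sufficiently large $m$,
\[
\Gamma_m\ge m\exp\!\left(c(\log m)^{2/3}\right).
\]
\item There is an absolute constant $C$ with the following property. If $f$ has order at most $m$, the entries of its Hessian matrix are divisible by $m-2$, and $f$ represents the positive integers up to $Cm$, then $f$ is universal.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem of Kim and Park is a diagonal case of (3). Since $P_3$ and $P_6$ take the same values, (1) applies to all mixed sums \eqref{eqn:mixed}, for which a bound in terms of $\max m_j$ was asked for in \cite{KL}. The constants $C_\varepsilon$ and $C$ are ineffective, as is the constant in \cite[Theorem 1.1]{KY}.
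\end{remark}

There is also a test which applies to every nonnegative integer-valued quadratic polynomial and is uniform in the number of variables.

\begin{theorem}\label{thm:height}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $f:\Z^n\to\N_0$ be a quadratic polynomial in which each $x_j^2$ has coefficient at most $H$, where $H\geq1$. If $f$ represents every integer in $[0,C_\varepsilon H^{1+\varepsilon}]$, then $f$ is universal.
\end{theorem}

The exponent $1$ is again optimal, since $P_m(x_1)+\dots+P_m(x_{m-5})$ has truant $m-4$. The upper bounds come from the following property of value sets.

\begin{theorem}\label{thm:period}
For every $\varepsilon>0$ there is an $r=r(\varepsilon)\in\N$ with the following property. Let $Q$ be a positive definite quadratic form with integral Gram matrix, and suppose that $Q\le H$ at $r$ linearly independent integer vectors. Then there is a positive integer
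\[
D\ll_\varepsilon H^{1+\varepsilon}
\]
such that every integer-valued quadratic polynomial with quadratic part $\frac12Q$ which represents an integer $N$ also represents $N+D$.
\end{theorem}

The number $D$ depends neither on the linear term nor on $N$, and $N$ need not be large. We therefore never have to reach the range in which the local-to-global principle holds (see \cite{CO} for that principle), and no local densities have to be computed.

The proof has two steps. In Section \ref{sec:orthogonal} we use a theorem of Schmidt to find many orthogonal vectors with a common norm not much larger than $H$. On the cosets of their span, the problem becomes a pair of equations, one linear and one quadratic, as in Cauchy's proof of the polygonal number theorem (see \cite{Nathanson}). We solve this pair uniformly in Section \ref{sec:sphere}. The idea of moving in the orthogonal complement of both the linear form and a base point is used by Kim and Park \cite{KP}, for finitely many fixed linear forms. Here the linear form varies with $N$, and its coefficients may be as large as $H$. Section \ref{sec:lower} contains the construction for the lower bound, and Theorems \ref{thm:main} and \ref{thm:height} are proved in Section \ref{sec:universal}.

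\section{Preliminaries}\label{sec:prelim}

By a \emph{lattice} we mean a free $\Z$-module $L$ of finite rank with a positive definite symmetric bilinear form $b:L\times L\to\Z$. We call $Q(x):=b(x,x)$ the \emph{norm} of $x$. We write $\mu_j(L)$ for the least $H$ such that $L$ contains $j$ linearly independent vectors of norm at most $H$, with $\mu_0(L):=0$ and $\mu_j(L):=\infty$ if $j$ exceeds the rank. On $\R^n$ we write $x\cdot y$ and $|x|$ for the standard inner product and length, and $e_i$ for the standard basis vectors.

A \emph{quadratic polynomial on $L$} is a function $f:L\to\Z$ of the form
\[
f(x)=\tfrac12\big(Q(x)+\lambda(x)\big)+f(0)
\]
with $\lambda$ linear. Since $\lambda(x)=f(x)-f(-x)$, the form $\lambda$ is integral. We have
\begin{equation}\label{eqn:parallelogram}
f(x+z)+f(x-z)=2f(x)+Q(z).
\end{equation}
For $x\in L$ and a sublattice $L'$, the function $y\mapsto f(x+y)$ is a quadratic polynomial on $L'$.

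Suppose that $f:\Z^n\to\N_0$ is any polynomial of degree two. Then
\[
b(x,y):=f(x+y)-f(x)-f(y)+f(0)
\]
is an integral bilinear form, whose matrix is the Hessian of $f$. As $f$ is bounded below, $b$ is positive semidefinite and $f$ is constant on the cosets of its radical. Dividing by the radical, we regard $f$ as a quadratic polynomial on a lattice $L$. By \eqref{eqn:parallelogram}, condition \eqref{eqn:order} then reads
\begin{equation}\label{eqn:order2}
f(0)=0\qquad\text{and}\qquad Q(x)\le(m-2)f(x)\quad\text{for all }x\in L.
\end{equation}

We first dispose of lattices of bounded rank. That truants stabilize when some coefficients tend to infinity was observed for particular families in \cite{BK,KY}. The classical device of sorting lattice points modulo $2L$, which goes back to Minkowski and Voronoi, gives a general statement.

\begin{lemma}\label{lem:rank}
For every $r\in\N$ there is a $\beta_r\in\N$ with the following property. A nonnegative quadratic polynomial on a lattice of rank at most $r$ which represents $0,1,\dots,\beta_r$ is universal.
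\end{lemma}

\begin{proof}
Suppose not. Then there are nonnegative, non-universal quadratic polynomials $f_i$ on lattices $L_i$ of a fixed rank $n\le r$ whose truants tend to infinity. We pass to subsequences freely.

We may assume that, for some $0\le e\le n$, the sequence $\mu_e(L_i)$ is bounded while $\mu_{e+1}(L_i)\to\infty$. Let $S_i$ be the intersection of $L_i$ with the rational span of $e$ independent vectors of norm at most $\mu_e(L_i)$. The $S_i$ have bounded determinant, so they lie in finitely many isometry classes. We may thus identify all of them with one lattice $S$.

Number the classes of $L_i/2L_i$ by $\nu=1,\dots,2^n$, and let $x_{i,\nu}$ minimize $f_i$ on the class $\nu$. We may assume that each sequence $f_i(x_{i,\nu})$ is constant or tends to infinity. Let $\mathcal C$ be the set of those $\nu$ for which it is constant. For $\nu\in\mathcal C$, the polynomial $g(y):=f_i(x_{i,\nu}+y)$ on $S$ is nonnegative, so that
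\[
|g(y)-g(-y)|\le g(y)+g(-y)=2g(0)+Q(y).
\]
This leaves finitely many choices for its linear part. Hence we may assume that $g=g_\nu$ is independent of $i$.

Now fix $N\in\N_0$. If $i$ is large, then $f_i(x)=N$ for some $x\in L_i$, and the class $\nu$ of $x$ belongs to $\mathcal C$. Write $x=x_{i,\nu}+2z$. By \eqref{eqn:parallelogram},
\[
Q(z)\le f_i(x)+f_i(x_{i,\nu})\le 2N.
\]
For large $i$ this forces $z\in S_i$, and so $N=g_\nu(2z)$. Thus the sets $g_\nu(S)$ with $\nu\in\mathcal C$ cover $\N_0$. Each $f_i$ takes all of these values and is therefore universal, a contradiction.
\end{proof}

We need two results on small solutions of equations. The first is Siegel's lemma \cite[Lemma 2.9.1]{BG}.

\begin{lemma}\label{lem:Siegel}
Let $h<k$ and $A\ge1$. A system of $h$ homogeneous linear equations in $k$ unknowns, with integer coefficients of absolute value at most $A$, has a nonzero integer solution whose entries have absolute value at most $(kA)^{h/(k-h)}$.
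\end{lemma}

The second is the case of degree two of the main theorem of Schmidt \cite{Schmidt}. It is essential here that the signs may be chosen.

\begin{theorem}[Schmidt]\label{thm:Schmidt}
For every $\eta>0$ there is an $n=n(\eta)$ with the following property. For all $d_1,\dots,d_n\in\N$ there are signs $\sigma_i=\pm1$ and $c_1,\dots,c_n\in\N_0$, not all zero, such that
\[
\sum_{i=1}^n\sigma_id_ic_i^2=0\qquad\text{and}\qquad \max_i c_i\ll_\eta\big(\max_i d_i\big)^\eta .
\]
\end{theorem}

\section{Orthogonal Vectors Of Equal Norm}\label{sec:orthogonal}

In this section we show that a lattice of large rank contains a scaled copy of $\Z^s$ spanned by short vectors. We begin with a standard diagonalization.

\begin{lemma}\label{lem:orthogonal}
Let $t\in\N$, $\delta>0$ and $r\ge 2t+2t/\delta$. If $\mu_r(L)\le H$, then $L$ contains $t$ pairwise orthogonal nonzero vectors of norm at most $(r^2H)^{1+\delta}$.
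\end{lemma}

\begin{proof}
Let $v_1,\dots,v_r$ be independent vectors of norm at most $H$, so that $|b(v_i,v_j)|\le H$. Put $X:=(r^2H)^{t/(r-2t)}$. We construct the required vectors as integral combinations of the $v_j$ with coefficients of absolute value at most $X$, starting from $u_1:=v_1$.

Suppose that $u_1,\dots,u_h$ have been found, with $h<t$. The equations $b(\sum_j c_jv_j,u_i)=0$ for $i\le h$ have coefficients of absolute value at most $rXH$. By Lemma \ref{lem:Siegel} they have a nonzero integer solution with
\[
|c_j|\le (r^2HX)^{t/(r-t)}=X,
\]
which gives $u_{h+1}$. Finally, $Q(u_i)\le r^2X^2H\le(r^2H)^{1+\delta}$.
\end{proof}

\begin{lemma}\label{lem:equal}
For $s\in\N$ and $\delta>0$ there is a $t=t(s,\delta)$ with the following property. A lattice with an orthogonal basis of $t$ vectors of norm at most $A$ contains $s$ pairwise orthogonal vectors of a common norm $d$, where $1\le d\ll_{s,\delta}A^{1+\delta}$.
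\end{lemma}

\begin{proof}
The case $s=1$ is trivial, so it suffices to pass from $s$ (and all $\delta$) to $2s$. Choose $\eta>0$ with $(1+\eta)(1+2\eta)\le1+\delta$. Let $n=n(\eta)$ be as in Theorem \ref{thm:Schmidt}, and put $t:=n\,t(s,\eta)$.

Split the basis into $n$ groups of $t(s,\eta)$ vectors. The span of the $i$th group contains orthogonal vectors $u_{i,1},\dots,u_{i,s}$ of a common norm $d_i\ll A^{1+\eta}$. By Theorem \ref{thm:Schmidt}, there are a partition $\{1,\dots,n\}=I\cup I'$ and integers $0\le c_i\ll A^{\eta(1+\eta)}$, not all zero, such that
\[
d:=\sum_{i\in I}d_ic_i^2=\sum_{i\in I'}d_ic_i^2 .
\]
Then $1\le d\ll A^{1+\delta}$. The $2s$ vectors $\sum_{i\in I}c_iu_{i,l}$ and $\sum_{i\in I'}c_iu_{i,l}$, for $1\le l\le s$, are pairwise orthogonal and have norm $d$.
\end{proof}

Applying the two lemmas in turn, with a smaller $\delta$, we obtain the result of this section.

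\begin{proposition}\label{prop:cubic}
For $s\in\N$ and $\delta>0$ there is an $r$ such that every lattice with $\mu_r(L)\le H$ contains $s$ pairwise orthogonal vectors of a common norm $d$, where $1\le d\ll_{s,\delta}H^{1+\delta}$.
\end{proposition}

\section{Integer Points On Sections Of Spheres}\label{sec:sphere}

We next solve a linear and a quadratic equation simultaneously. The coefficients of the linear equation may be much larger than the radius of the sphere. The following lemma takes the place of a local analysis.

\begin{lemma}\label{lem:coprime}
Let $k\ge64$ and $A\ge1$, and let sixteen vectors in $\Z^k$ be given, with entries of absolute value at most $A$. Then there are nonzero $v,v'\in\Z^k$, each orthogonal to all sixteen, such that
\[
\gcd\big(|v|^2,|v'|^2\big)\le2\qquad\text{and}\qquad |v|^2|v'|^2\ll_k A^{512/k}.
\]
\end{lemma}

\begin{proof}
Put $X:=\sqrt k\,(kA)^{64/k}$. Let $W$ be the real span of the integer vectors of length at most $X$ which are orthogonal to the given vectors, and let $y_1,\dots,y_e$ be a basis of $W$ consisting of such vectors. By Lemma \ref{lem:Siegel}, every coordinate subspace of dimension $k'\ge k/2$ contains a nonzero vector of $W$, since $16/(k'-16)\le 64/k$. Some coordinate subspace is complementary to $W$, and hence $e>k/2$.

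The module $\Lambda:=W\cap\Z^k$ is a direct summand of $\Z^k$. For each prime $p$, its image in $\mathbb F_p^k$ therefore has dimension $e>k/2$ and cannot be contained in its own orthogonal complement. So there are $y,y'\in\Lambda$ with $p\nmid y\cdot y'$. From
\[
2\,y\cdot y'=|y+y'|^2-|y|^2-|y'|^2
\]
we obtain $z_p\in\Lambda$ such that $p\nmid|z_p|^2$ if $p$ is odd, and $4\nmid |z_p|^2$ if $p=2$.

Let $v:=y_1$ and $a:=|v|^2\le X^2$. Choose $v'\in\Lambda$ with $v'\equiv z_p\pmod{p\Lambda}$ for every prime $p\mid 2a$. After subtracting an element of $2a(\Z y_1+\dots+\Z y_e)$, we may assume that $|v'|\le akX$. The integer $|v'|^2$ is divisible neither by $4$ nor by any odd prime factor of $a$. In particular, $v'\ne0$. Finally, $|v|^2|v'|^2\le k^2X^8\ll_k A^{512/k}$.
\end{proof}

\begin{proposition}\label{prop:Cauchy}
For $k\ge64$ there is a constant $c_k>0$ with the following property. Let $s:=8k$ and $A\geq 1$, let $\rho\in\Z^s$ satisfy $1\le\rho_i\le A$ for all $i$, and let $J\ge c_kA^{512/k}$ be an even integer. Then for every $w\in\Z^s$ there is a $z\in\Z^s$ such that
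\[
\rho\cdot z=\rho\cdot w\qquad\text{and}\qquad |z|^2=|w|^2+J.
\]
\end{proposition}

\begin{proof}
Let $K:=\{y\in\Z^s:\rho\cdot y=0\}$, and let $w'$ be a shortest vector in $w+2K$. Then $\rho\cdot w'=\rho\cdot w$, and
\[
J':=J+|w|^2-|w'|^2
\]
is even and at least $J$. It suffices to find $y\in\Z^s$, orthogonal to both $\rho$ and $w'$, with $|y|^2=J'$, for then we may take $z:=w'+y$.

The $s-1$ independent vectors $\rho_1e_i-\rho_ie_1\in K$ have length at most $2A$. Hence every point of the hyperplane $\rho^\perp$ is within distance $2sA$ of $2K$. Write $w'=\tau\rho+w''$ with $\tau\in\R$ and $w''\in\rho^\perp$. The minimality of $w'$ gives $|w''|\le2sA$. Thus the integer vector
\[
\xi:=w'-\lfloor\tau\rfloor\rho
\]
has entries of absolute value at most $3sA$.

Cut each of $\rho$ and $\xi$ into eight consecutive blocks of length $k$, and apply Lemma \ref{lem:coprime} to these sixteen blocks. We obtain $v,v'\in\Z^k$. If $c_k$ is large enough, then $a:=|v|^2$ and $a':=|v'|^2$ satisfy $aa'\le J'$. Since $\gcd(a,a')$ divides $J'$, there is an integer $0\le\alpha<a'$ with $a\alpha\equiv J'\pmod{a'}$. Then $J'=a\alpha+a'\alpha'$ with $\alpha'\ge0$. By Lagrange's theorem we can write $\alpha=t_1^2+\dots+t_4^2$ and $\alpha'=t_5^2+\dots+t_8^2$. The vector
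\[
y:=(t_1v,\dots,t_4v,\,t_5v',\dots,t_8v')\in\Z^s
\]
has $|y|^2=J'$. It is orthogonal to $\rho$ and $\xi$, and hence to $w'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Let $L$ be the lattice defined by $Q$. We may assume that $\varepsilon\le1$. Put $\delta:=\varepsilon/3$, $k:=\lceil512/\delta\rceil$ and $s:=8k$, and take $r$ from Proposition \ref{prop:cubic}. Then $L$ contains orthogonal vectors $u_1,\dots,u_s$ of a common norm $d$, where $1\le d\ll_\varepsilon H^{1+\delta}$. Let $J$ be the least even integer with $J\ge c_k(2d)^{512/k}$, and put
\[
D:=\frac{dJ}{2}\ll_\varepsilon d^{1+\delta}\ll_\varepsilon H^{1+\varepsilon}.
\]

Now let $f$ be any quadratic polynomial on $L$, and let $x\in L$. Dividing with remainder, write
\[
\lambda(u_i)+2b(x,u_i)=2dw_i+\rho_i,\qquad w_i\in\Z,\quad 1\le\rho_i\le 2d.
\]
For $y\in\Z^s$ we then have
\[
f\Big(x+\sum_{i=1}^s y_iu_i\Big)-f(x)=\frac d2\big(|w+y|^2-|w|^2\big)+\frac12\,\rho\cdot y.
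\]
By Proposition \ref{prop:Cauchy} with $A=2d$, we can choose $y$ so that $\rho\cdot y=0$ and $|w+y|^2-|w|^2=J$. Hence $f$ represents $f(x)+D$.
\end{proof}

\section{Polynomials With A Large Truant}\label{sec:lower}

The construction has two parts. A diagonal polynomial in few variables represents the small integers. Each remaining integer $n<N$ then receives a variable of its own, whose cross terms are chosen so that $N$ is still missed. As in the examples of \cite{BK}, a large quadratic term prevents the new variables from being used in any other way.

Let $k\ge2$, put
\[
T:=2^{k^2},\qquad R:=8T,
\]
let $M$ be a positive multiple of $R^{6k}$, and set $N:=MT$. Let $w_{jl}$, for $1\le j,l\le k$, be the numbers $1,2,4,\dots,T/2$ in some order. For $y=(y_{jl})\in\Z^{k^2}$ define
\[
U_j(y):=\sum_{l=1}^k w_{jl}\binom{y_{jl}}2,\qquad U:=\sum_{j=1}^kU_j,\qquad G:=\sum_{j=1}^k(M+R^j)U_j.
\]
We also need the linear forms
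\[
V(y):=\sum_{j,l}w_{jl}y_{jl},\qquad \psi_0:=0,\qquad \psi_j(y):=\sum_{l=1}^kR^{k+l}y_{jl}\quad(1\le j\le k).
\]
Every integer $a$ satisfies
\begin{equation}\label{eqn:binom}
\max\{0,-a\}\le\binom a2,\qquad |a|\le1+\binom a2,\qquad a^2\le 1+3\binom a2.
\end{equation}
The coefficients of $V$ and of the $\psi_j$ lie in $[0,R^{2k}]$, and $R^{2k}\le M/2$. The first inequality therefore gives
\begin{equation}\label{eqn:Glower}
G+\psi\ge\tfrac12MU\qquad\text{for }\psi\in\{V,\psi_0,\dots,\psi_k\}.
\end{equation}

\begin{lemma}\label{lem:avoid}\leavevmode
\begin{enumerate}
\item The polynomial $G+V$ represents $0,1,\dots,T-1$, but not $N$.
\item For every integer $1\le t\le N$ there is a $j\in\{0,\dots,k\}$ such that $G+\psi_j$ does not represent $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every integer $t$ is congruent modulo $R^{2k+1}$ to a unique sum $\sum_{i=0}^{2k}t_iR^i$ with integer \emph{digits} $-R/2\le t_i<R/2$. Suppose that one of the polynomials in \eqref{eqn:Glower} takes a value at most $N$ at $y$. Then $U(y)\le2T$. By \eqref{eqn:binom}, the numbers $U_j(y)$, $|y_{jl}|$ and $|V(y)|$ are all at most $3T<R/2$. Since $R^{2k+1}\mid M$, we can read off the digits of that value.

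(1) The integers $0,\dots,T-1$ are represented with all $y_{jl}\in\{0,1\}$. The digits of $N$ vanish. So $G(y)+V(y)=N$ would imply that $V(y)$ and all $U_j(y)$ are zero, and hence that $N=0$.

(2) If $G(y)+\psi_j(y)=t$, then for $1\le i,l\le k$ we have
\[
t_i=U_i(y),\qquad t_{k+l}=\begin{cases}0&\text{if }j=0,\\ y_{jl}&\text{if }j\ge1.\end{cases}
\]
If some $t_{k+l}$ is nonzero, then we may take $j=0$. If $t_1=\dots=t_k=0$, then we may again take $j=0$, since a solution would have $t=G(y)=0$. In the remaining case, choose $1\le j\le k$ with $t_j\ne0$. A solution would have $y_{jl}=t_{k+l}=0$ for every $l$, and so $t_j=U_j(y)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lower}
There is a quadratic polynomial of order at most $55M+2$ with truant $N$.
\end{proposition}

\begin{proof}
For each $T\le n<N$, choose $\phi_n\in\{\psi_0,\dots,\psi_k\}$ such that $G+\phi_n$ does not represent $N-n$. Introduce variables $z=(z_n)_{T\le n<N}$ and put
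\[
\sigma:=\sum_nz_n,\qquad E(z):=\binom\sigma2+\sum_n\binom{z_n}2,\qquad \Phi(y,z):=\sum_nz_n\big(\phi_n(y)-V(y)\big).
\]
We claim that the integer-valued quadratic polynomial
\[
f(y,z):=G(y)+V(y)+\sum_nnz_n+\Phi(y,z)+9NE(z)
\]
has the required properties. Clearly $f(0,0)=0$.

We have $E(z)=0$ exactly when $z=0$ or $z=e_n$ for some $n$. At these points
\begin{equation}\label{eqn:layers}
f(y,0)=G(y)+V(y),\qquad f(y,e_n)=n+G(y)+\phi_n(y).
\end{equation}
To treat the other $z$, note that $2E=|z|^2+(\sigma-1)^2-1$, so that $|z|^2\le 1+2E$. Moreover,
\begin{equation}\label{eqn:cross}
|\Phi(y,z)|\le R^{2k}k\sqrt N\,|y||z|\le\tfrac18M|y|^2+N|z|^2,
\end{equation}
because $2k^2R^{4k}\le M$. By \eqref{eqn:binom}, we have $|y|^2\le k^2+3U$ and $V\ge-U$. If $E\ge1$, then $\sum_n|z_n|\le|z|^2\le3E$, and hence
\begin{equation}\label{eqn:penalty}
f\ge MU-U-3NE-\tfrac18M(k^2+3U)-3NE+9NE\ge\tfrac12MU+2NE>N.
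\end{equation}
It follows from \eqref{eqn:Glower}, \eqref{eqn:layers}, \eqref{eqn:penalty} and Lemma \ref{lem:avoid} that $f$ is nonnegative, represents $0,\dots,N-1$, and misses $N$.

It remains to verify \eqref{eqn:order2}. Put $q(y):=\sum_{j,l} w_{jl}y_{jl}^2=2U+V$. By \eqref{eqn:cross},
\[
Q(y,z)=f(y,z)+f(-y,-z)\le 2Mq+2\Phi+9N(|z|^2+\sigma^2)\le 3Mq+11N(|z|^2+\sigma^2).
\]
If $z=0$, then $f=G+V\ge q$, and so $Q\le3Mf$. Suppose that $z\ne0$. By \eqref{eqn:binom} we have $q\le T+3U$ and $\sigma^2\le1+3E$, and therefore
\[
Q\le M(25T+9U+55TE).
\]
On the other hand, $f\ge T+U+TE$. This follows from \eqref{eqn:Glower} and \eqref{eqn:layers} if $E=0$, and from \eqref{eqn:penalty} if $E\ge1$. Thus $Q\le55Mf$ everywhere.
\end{proof}

\section{Universal quadratic polynomials and the proofs of Theorems \ref{thm:main} and \ref{thm:height}}\label{sec:universal}

We now combine Lemma \ref{lem:rank}, which treats small rank, with Theorem \ref{thm:period}, which treats large rank.

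\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $r=r(\varepsilon)$ be as in Theorem \ref{thm:period}, and let $\beta:=\beta_r$. Suppose that $f$ has order at most $m$ and represents $1,\dots,\beta$. Choose $x_j\in L$ with $f(x_j)=j$ for $1\le j\le\beta$, and let $L'$ be the sublattice which these vectors generate. If $L'$ has rank at most $r$, then $f$ is already universal on $L'$, by Lemma \ref{lem:rank}.

Otherwise, \eqref{eqn:order2} gives $\mu_r(L)\le(m-2)\beta$. By Theorem \ref{thm:period}, we have $f(L)+D\subseteq f(L)$ for some positive integer $D\ll_\varepsilon m^{1+\varepsilon}$. Hence $f$ is universal provided that it also represents $1,\dots,D-1$.

(2) For large $m$, let $k$ be the largest integer for which $R=2^{k^2+3}$ satisfies $R^{6k}\le(m-2)/55$. Then $k\asymp(\log m)^{1/3}$. Let $M$ be the largest multiple of $R^{6k}$ not exceeding $(m-2)/55$, so that $M\ge(m-2)/110$. Proposition \ref{prop:lower} gives
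\[
\Gamma_m\ge 2^{k^2}M\ge m\exp\!\left(c(\log m)^{2/3}\right).
\]

(3) Put $M:=m-2$, and take $r$, $\beta$, $x_j$ and $L'$ as in (1) with $\varepsilon=1$. As before, we may assume that $L'$ has rank greater than $r$. Since $M$ divides all values of $b$, the reduction of $f$ modulo $M$ is a homomorphism $L\to\Z/M\Z$. Its kernel contains the vectors $x_j-jx_1$. These generate a sublattice $L''$ of rank at least $r$, and by \eqref{eqn:order2} they satisfy $Q(x_j-jx_1)\le4\beta^2M$.

Equip $L''$ with the integral form $b/M$, for which $\mu_r(L'')\le4\beta^2$. Theorem \ref{thm:period} attaches to this lattice a positive integer $D$ bounded by an absolute constant. For every $x\in L$, the function
\[
y\longmapsto\frac{f(x+y)-f(x)}{M}=\frac{f(y)+b(x,y)}{M}
\]
is a quadratic polynomial on this lattice. It represents $0$, and so it represents $D$. Thus $f(L)+MD\subseteq f(L)$, and $f$ is universal provided that it also represents $1,\dots,MD-1$.
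\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
The lattice $L$ of $f$ is generated by vectors of norm at most $2H$. If its rank is at most $r=r(\varepsilon)$, then Lemma \ref{lem:rank} applies. Otherwise $\mu_r(L)\le2H$, and by Theorem \ref{thm:period} it suffices for $f$ to represent $0,\dots,D-1$, where $D\ll_\varepsilon H^{1+\varepsilon}$.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The rank in Theorem \ref{thm:period} must satisfy $r(\varepsilon)\gg\varepsilon^{-2}$. Indeed, the proof of Lemma \ref{lem:avoid} (2) works for any $T\in\N$ and any positive integers $w_{jl}$. Take all $w_{jl}=1$ and $M=R^{6k}$, and let $T\to\infty$ with $k$ fixed. The lattice of $G$ then has rank $k^2$ and a basis of vectors of norm at most $H=2M$, while any admissible $D$ exceeds $MT\gg H^{1+1/(6k)}$.
\item We have not determined the true size of the factor $\Gamma_m/m$. It would be interesting to know whether $\log(\Gamma_m/m)=(\log m)^{2/3+o(1)}$. A proof along the present lines would require quantitative forms of both Lemma \ref{lem:rank} and Proposition \ref{prop:cubic}.
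\end{enumerate}
\end{remarks}

\end{document}
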